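\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\card}{\operatorname{card}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\qed}{\hfill q.e.d.\par}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.} }

\begin{document}

\begin{center}
\textbf{Short vectors and the Vandiver conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

Fix an odd prime $p$ and write $C$ for the $p$-part of the ideal class group of $\Q(\mu_p)$. It splits into eigenspaces $C^{(j)}$, indexed by $j$ modulo $p-1$, on which the Galois group acts through $\omega^j$, where $\omega$ is the Teichm\"uller character. Vandiver's conjecture predicts that $C^{(j)}$ is trivial for even $j$.

Kurihara [K] settled the case $j=p-3$ by viewing $C^{(p-n)}\otimes\Z/p$ as a quotient of $K_{2n-2}(\Z)$. Soul\'e [S2] then proved that, for every positive odd $n$, the group $C^{(p-n)}$ vanishes as soon as $\log p>n^{224n^4}$. We give a short proof of Soul\'e's theorem, with a smaller constant. The case $n=1$ is trivial, and for odd $n\geq 3$ we obtain
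$$
C^{(p-n)}=0\quad\hbox{for}\quad p>v(n),\qquad\hbox{with}\quad \log v(n)\leq n^{128n^3}.
$$

The difficulty is to bound the torsion in the homology of $GL_N(\Z)$. Soul\'e counts the cells of the decomposition defined by Voronoi's perfect forms. These cells have nontrivial stabilizers and reach the boundary of the symmetric space, so he returns to group homology through the Steinberg module, Borel--Serre duality and Farrell cohomology. His method was extended to number fields in [S3] and [B-E-H]. Recently de la Torre Dur\'an [T], building on van Woerden [W], refined the count of Voronoi cells and lowered the order of the exponent from $n^4$ to $n^2$. Emery [E] uses instead a theorem of Gelander [G] on locally symmetric spaces, and his constants are not explicit.

The proof below uses none of these tools. Call a lattice vector \emph{short} for a positive definite form if it is the unique shortest vector in its class modulo $3$. This is an open and convex condition on the form. The short vectors of any form span $\R^N$, and a comparison of two volumes bounds their determinants. The nerve theorem then yields a free resolution of $\Z$ over $\Z[GL_N(\Z)]$ with explicitly bounded ranks. In particular no small prime has to be excluded from the bound on homology.

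Several ingredients are borrowed. Shortest vectors modulo $2$ go back to Voronoi [V] and define the C-type domains of Baranovskii and Ryshkov; see [D-K], and [O] for other moduli. Our volume comparison imitates the classical bound for Delaunay simplices ([D-L], Chapter 14), and a count over sublattices also occurs in [T]. Lemma 1 is a form of the lemma of Gabber used in [S2]; we include its proof. Nerves of coverings are a standard way to bound the topology of arithmetic quotients, as in [G]. The passage from homology to class groups is that of [K] and [S2], and rests on four earlier theorems, stated as (a)--(d) below. What we contribute is the resolution, which replaces all the geometry in [S2].

Section 1 counts configurations of short vectors. Section 2 deduces the bounds in homology (Theorem 1) and in $K$-theory (Theorem 2). Section 3 contains Soul\'e's theorem (Theorem 3), followed by an optional variant which reaches an exponent of order $n^2$, as in [T].

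\bigskip
\head{1. Short vectors}

\head{1.1.} Throughout, $N\geq3$, $L=\Z^N$, $G=GL_N(\Z)$, and $P$ is the convex cone of positive definite quadratic forms on $\R^N$. For $q\in P$ put
$$
V(q)=\{x\in\R^N:\ q(x)<q(x+3w)\ \hbox{ for all } w\in L-\{0\}\}.
$$
The elements of $S(q)=V(q)\cap L$ are the \emph{short vectors} of $q$. Two distinct points of $V(q)$ cannot be congruent modulo $3L$, since each would be shorter than the other. In particular $S(q)$ is finite. For $g\in G$ we have $S(q\circ g^{-1})=gS(q)$.

\head{Proposition 1.} {\it
\begin{enumerate}
\item[i)] For $v\in L$, the set $U(v)=\{q\in P: v\in S(q)\}$ is convex and open.
\item[ii)] For $q\in P$, the set $S(q)$ meets every class of $L$ modulo $2L$. Hence it contains $N$ vectors with odd determinant.
\item[iii)] If $v_1,\dots,v_N\in S(q)$, then $|\det(v_1,\dots,v_N)|\leq N^N$.
\end{enumerate}}

\pf i) The inequalities defining $U(v)$ are linear in $q$, so $U(v)$ is convex. Let $q\in U(v)$. Only finitely many vectors of $L$ have $q$-value below a given bound, so there is $t>1$ with $t^2q(v)<q(v+3w)$ for all $w\in L-\{0\}$. The forms $q'$ with $t^{-1}q\leq q'\leq tq$ make up a neighbourhood of $q$, and they all lie in $U(v)$.

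ii) Let $v$ minimize $q$ on the given class. For $w\in L-\{0\}$,
$$
q(v+3w)-q(v)=\tfrac32\bigl(q(v+2w)-q(v)\bigr)+3q(w)>0,
$$
so $v$ is short. For the second assertion, take the classes of the standard basis vectors $e_1,\dots,e_N$.

iii) The function $q(x+3w)-q(x)$ is affine in $x$, so $V(q)$ is convex. It is also symmetric about $0$. It therefore contains the convex hull of the points $\pm v_i$, and this polytope injects into the torus $\R^N/3L$. Comparing volumes gives
$$
\frac{2^N}{N!}\,|\det(v_1,\dots,v_N)|\leq3^N .
$$
Finally $N!\leq((N+1)/2)^N\leq(2N/3)^N$, because $N\geq3$. \qed

\head{1.2.} A finite sequence of vectors of $L$ will be called \emph{admissible} if all its terms are short for one and the same form. Repetitions are allowed.

\head{Proposition 2.} {\it The admissible sequences of length $r$ fall into at most $N^{2N(N+r)}$ orbits under $G$.}

\pf Put $D=N^N$, and let $v_1,\dots,v_r\in S(q)$. Among the $N\times N$ matrices with columns in $S(q)$, choose one, $B$, for which $d=|\det B|$ is largest. By Proposition 1 ii) and iii), $1\leq d\leq D$. By Cramer's rule and the maximality of $d$, each $v_i$ lies in the parallelepiped $B\,[-1,1]^N$.

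After acting by an element of $G$ we may suppose that $B=(b_{ij})$ is in Hermite normal form. This means that $B$ is upper triangular with positive diagonal, and $0\leq b_{ij}<b_{jj}$ for $i<j$. Since $\prod_j b_{jj}=d\leq D$, there are at most $D^N$ possible diagonals, and each has $\prod_j b_{jj}^{\,j-1}\leq D^N$ completions. So there are at most $D^{2N}$ possibilities for $B$.

Now fix $B$. Each of the $d$ cosets of $BL$ in $L$ meets $B\,[-1,1]^N$ in at most $3^N$ points. This leaves at most $3^Nd\leq D^2$ possibilities for each $v_i$, and at most $D^{2N+2r}$ orbits in all. \qed

\bigskip
\head{2. Homology of $GL_N(\Z)$}

\head{2.1.} Let $(M_\bullet,\partial)$ be a chain complex of free $\Z$-modules of finite rank, each with a chosen basis.

\head{Lemma 1} (Gabber). {\it Suppose that $M_k$ has rank at most $c$, and that the boundary of each basis element of $M_{k+1}$ is a signed sum of at most $b$ basis elements, counted with repetition, where $b\geq1$. Then $\card H_k(M_\bullet)_{\tors}\leq b^{\,c}$.}

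\pf The group $H_k(M_\bullet)$ embeds in the cokernel of $\partial:M_{k+1}\to M_k$. Let $\rho\leq c$ be the rank of this map. By the theory of elementary divisors, the order of the torsion of the cokernel is the greatest common divisor of the $\rho\times\rho$ minors of $\partial$, and these are not all zero. The absolute value of a determinant is at most the product of the $\ell^1$-norms of its columns. So each minor is at most $b^{\,\rho}$ in absolute value. \qed

\head{2.2.} For $k\geq0$ define
$$
h(k,N)=(k+2)^{N^{2N^2(k+2)}} .
$$

\head{Theorem 1.} {\it For all $N\geq3$ and $k\geq0$,}
$$
\card H_k(GL_N(\Z),\Z)_{\tors}\leq h(k,N).
$$

\pf A \emph{frame} is an admissible sequence $F=(v_1,\dots,v_N)$ of linearly independent vectors. Put $U(F)=U(v_1)\cap\dots\cap U(v_N)$. By Proposition 1 i) and ii), these sets form an open covering of $P$, indexed by the frames, and all their finite intersections are convex.

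The nerve theorem ([H], Corollary 4G.3) states that a paracompact space is homotopy equivalent to the nerve of any open covering whose nonempty finite intersections are contractible. Since $P$ is convex, the nerve of our covering is contractible.

Let $R_\bullet$ be the ordered chain complex of this nerve, which computes its homology ([Sp], Chapter 4, \S3). A basis of $R_k$ consists of the sequences of frames $(F_0,\dots,F_k)$, not necessarily distinct, with $U(F_0)\cap\dots\cap U(F_k)\neq\emptyset$. The boundary is
$$
\partial(F_0,\dots,F_k)=\sum_{j=0}^k(-1)^j(F_0,\dots,\widehat{F_j},\dots,F_k).
$$
The group $G$ permutes this basis. It does so freely, because a matrix fixing $N$ independent vectors is the identity. Thus $R_\bullet$ is a free resolution of $\Z$ over $\Z[G]$, and $H_k(G,\Z)$ is the homology of $M_\bullet=R_\bullet\otimes_{\Z[G]}\Z$.

The module $M_k$ has as a basis the orbits of the sequences $(F_0,\dots,F_k)$ above. Each of these is an admissible sequence of $N(k+1)$ vectors. By Proposition 2, $M_k$ has rank at most $N^{2N^2(k+2)}$. The boundary of a basis element of $M_{k+1}$ has $k+2$ terms, and Lemma 1 gives the bound. \qed

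\head{2.3.} Let $m\geq1$. We use two standard theorems.
\begin{enumerate}
\item[(a)] The kernel of the Hurewicz map $K_m(\Z)\to H_m(GL(\Z),\Z)$ contains no element of prime order $p>(m+1)/2$ ([A], Theorem 1.5).
\item[(b)] The map $H_m(GL_N(\Z),\Z)\to H_m(GL(\Z),\Z)$ is an isomorphism for $N\geq2m+1$ (Maazen and van der Kallen; [vdK], Theorem 4.11).
\end{enumerate}
Write $A\{p\}$ for the $p$-primary torsion subgroup of an abelian group $A$.

\head{Theorem 2.} {\it For $m\geq1$,}
$$
\prod_{p>(m+1)/2}\card K_m(\Z)\{p\}\ \leq\ h(m,2m+1).
$$

\pf By (a) and (b), each group $K_m(\Z)\{p\}$ in the product embeds in $H_m(GL_{2m+1}(\Z),\Z)\{p\}$. Apply Theorem 1. \qed

\bigskip
\head{3. Cyclotomic class groups}

\head{3.1.} Let $n\geq2$ and let $p$ be an odd prime. The link with $C$ is given by two more theorems.
\begin{enumerate}
\item[(c)] The group $K_{2n-2}(\Z)$ is finite. Indeed it is finitely generated by Quillen [Q] and has rank zero by Borel [B].
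\item[(d)] There is a surjection $K_{2n-2}(\Z)\to C^{(p-n)}\otimes\Z/p$. It comes from the surjection $K_{2n-2}(\Z)\otimes\Z_p\to H^2_{\mathrm{et}}(\Z[1/p],\Z_p(n))$ of [S1] and [D-F], whose target reduces modulo $p$ to $C^{(p-n)}\otimes\Z/p$ ([K], \S1).
\end{enumerate}

\head{Theorem 3.} {\it Let $n\geq3$ be odd, and put $v(n)=h(2n-2,4n-3)$. Then $C^{(p-n)}=0$ for every prime $p>v(n)$, and}
$$
\log v(n)\leq n^{128n^3}\leq n^{224n^4}.
$$

\pf Suppose that $p>v(n)$ and $C^{(p-n)}\neq0$. As $C^{(p-n)}$ is a finite $p$-group, (c) and (d) show that $K_{2n-2}(\Z)$ has an element of order $p$. Since $p>v(n)\geq 2n$, Theorem 2 applies with $m=2n-2$ and gives $p\leq v(n)$, a contradiction.

For the estimate put $N=4n-3$. Then $\log(2n)\leq N\leq n^2$ and $4nN^2+1\leq64n^3$, so
$$
\log v(n)=N^{4nN^2}\log(2n)\leq N^{64n^3}\leq n^{128n^3}.
$$
\qed

\smallskip
For $n=1$ no condition on $p$ is needed. On $C^{(p-1)}=C^{(0)}$ the norm is multiplication by $p-1$, hence bijective, and it factors through the trivial class group of $\Q$.

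\head{3.2.} Our $v(n)$ is also at most the exact constant of [S2], Theorem 4. With $N=4n-3\geq9$ and $\ell=(N^2-1)/2$, that constant is $\binom{s}{\ell}^{\binom{\beta}{\ell+1}}$, where $s\geq N(N+1)/2$ is half the lattice kissing number and $\beta\geq N^{N(N-1)}$. We have $\binom s\ell\geq s\geq2n$, and
$$
\binom{\beta}{\ell+1}\geq\Bigl(\frac{\beta}{\ell+1}\Bigr)^{\ell+1}\geq N^{(N^2-N-2)N^2/2}\geq N^{(N+3)N^2}=N^{4nN^2}.
$$

\head{3.3.} The proof of Soul\'e's theorem is now complete. Changing the vectors of a frame one at a time gives a sharper bound.

\head{Theorem 4.} {\it If $n\geq3$ is odd and $\log p>n^{192n^2}$, then $C^{(p-n)}=0$.}

\pf Put $m=2n-2$ and $N=2m+1$. Let $\Gamma$ be the kernel of $G\to GL_N(\Z/2)$, and keep only the frames with $v_i\equiv e_i$ modulo $2L$ for all $i$. By Proposition 1 ii), their sets $U(F)$ still cover $P$. As in Theorem 1, $H_*(\Gamma,\Z)$ is the homology of the simplicial set of $\Gamma$-orbits of sequences $(F_0,\dots,F_k)$ of such frames with $\bigcap_j U(F_j)\neq\emptyset$.

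This simplicial set is the diagonal of an $N$-fold simplicial set, defined as follows. An element of multidegree $(k_1,\dots,k_N)$ is the $\Gamma$-orbit of an admissible sequence made of $k_1+1$ vectors congruent to $e_1$ modulo $2L$, then $k_2+1$ vectors congruent to $e_2$, and so on. Faces delete a vector and degeneracies repeat one. By the Eilenberg--Zilber--Cartier theorem ([D-P], 2.9, iterated), the diagonal has the same homology as the total complex.

A basis element of the total complex in degree $k$ is the $\Gamma$-orbit of an admissible sequence of only $N+k$ vectors, and this sequence determines the multidegree. As $[G:\Gamma]\leq2^{N^2}$, Proposition 2 bounds the rank in degree $m$ by
$$
2^{N^2}N^{2N(2N+m)}\leq N^{6N^2-N}.
$$
The boundary of a basis element of degree $m+1$ has at most $N+m+1\leq2N$ terms. Lemma 1 therefore gives
$$
\log\card H_m(\Gamma,\Z)_{\tors}\leq N^{6N^2}\leq n^{192n^2}<\log p ,
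$$
so $H_m(\Gamma,\Z)\{p\}=0$. Since $p>2^N$, it does not divide $[G:\Gamma]=\prod_{i=0}^{N-1}(2^N-2^i)$, and the transfer shows that $H_m(G,\Z)\{p\}=0$. By (a) and (b) we get $K_m(\Z)\{p\}=0$, and by (c) and (d) we get $C^{(p-n)}=0$. \qed

\bigskip
\head{References}

\begin{itemize}
\item[{[A]}] D. Arlettaz: The Hurewicz homomorphism in algebraic $K$-theory, \emph{J. Pure Appl. Algebra} \textbf{71} (1991), 1--12.
\item[{[B-E-H]}] E. Bayer-Fluckiger, V. Emery and J. Houriet: Hermitian lattices and bounds in $K$-theory of algebraic integers, arXiv:1406.5953.
\item[{[B]}] A. Borel: Stable real cohomology of arithmetic groups, \emph{Ann. Sci. \'Ec. Norm. Sup.} (4) \textbf{7} (1974), 235--272.
\item[{[D-L]}] M. Deza and M. Laurent: \emph{Geometry of Cuts and Metrics}, Springer, 1997.
\item[{[D-P]}] A. Dold and D. Puppe: Homologie nicht-additiver Funktoren. Anwendungen, \emph{Ann. Inst. Fourier} \textbf{11} (1961), 201--312.
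\item[{[D-K]}] M. Dutour Sikiri\'c and M. Kummer: Iso edge domains, arXiv:2102.11139.
\item[{[D-F]}] W. Dwyer and E. Friedlander: Algebraic and etale $K$-theory, \emph{Trans. Amer. Math. Soc.} \textbf{292} (1985), 247--280.
\item[{[E]}] V. Emery: On the torsion part in the $K$-theory of imaginary quadratic fields, arXiv:1504.01912.
\item[{[G]}] T. Gelander: Homotopy type and volume of locally symmetric manifolds, \emph{Duke Math. J.} \textbf{124} (2004), 459--515.
\item[{[H]}] A. Hatcher: \emph{Algebraic Topology}, Cambridge University Press, 2002.
\item[{[vdK]}] W. van der Kallen: Homology stability for linear groups, \emph{Invent. Math.} \textbf{60} (1980), 269--295.
\item[{[K]}] M. Kurihara: Some remarks on conjectures about cyclotomic fields and $K$-groups of $\Z$, \emph{Compositio Math.} \textbf{81} (1992), 223--236.
\item[{[O]}] R. Oishi-Tomiyasu: Piecewise-linear embeddings of the space of 3D lattices into $\R^{13}$ for high-throughput handling of lattice parameters, arXiv:2506.08934.
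\item[{[Q]}] D. Quillen: Finite generation of the groups $K_i$ of rings of algebraic integers, \emph{Lecture Notes in Math.} \textbf{341} (1973), 179--198.
\item[{[S1]}] C. Soul\'e: $K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale, \emph{Invent. Math.} \textbf{55} (1979), 251--295.
\item[{[S2]}] C. Soul\'e: Perfect forms and the Vandiver conjecture, \emph{J. reine angew. Math.} \textbf{517} (1999), 209--221; arXiv:math/9812171.
\item[{[S3]}] C. Soul\'e: A bound for the torsion in the $K$-theory of algebraic integers, \emph{Doc. Math.}, Extra Volume Kato (2003), 761--788.
\item[{[Sp]}] E. Spanier: \emph{Algebraic Topology}, McGraw-Hill, 1966.
\item[{[T]}] A. de la Torre Dur\'an: Perfect forms and torsion bounds in algebraic $K$-theory over totally real and CM fields, arXiv:2611.06300.
\item[{[V]}] G. Voronoi: Nouvelles applications des param\`etres continus \`a la th\'eorie des formes quadratiques, deuxi\`eme m\'emoire, \emph{J. reine angew. Math.} \textbf{134} (1908), 198--287.
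\item[{[W]}] W. van Woerden: An upper bound on the number of perfect quadratic forms, arXiv:1901.04807.
\end{itemize}

\end{document}
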